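# The Optimal Range of Hidden Order in Driven-Dissipative Nonlinear Photonic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the hidden order of the Haldane insulator can extend in a lattice that loses photons. For loss rate $\gamma$ and arbitrary few-body driving and reservoir engineering of strength $\kappa$, we prove that hidden order at unit filling is cut off at a length of order $\kappa/\gamma$. We then construct three-site reservoirs that attain this scale. They take a lossy chain from the vacuum to a unique steady state with nearly maximal string order and no density-wave order. Our method also proves the necessity of strong symmetry for preserving string order under local Lindbladians, as conjectured by de Groot, Turzillo and Schuch.

## I. Introduction

Arrays of nonlinear resonators can host strongly correlated phases of light [1]. Because photons leak out, these phases must be maintained by driving. For the Mott insulator this has been achieved with an engineered reservoir [2].

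The Haldane insulator poses a harder problem. It is a symmetry-protected topological (SPT) phase, detected by a string operator whose length is sent to infinity [3,4]. Tangpanitanon *et al.* [5] simulated 50 resonators under a two-photon drive and found that a string signal emerges from the vacuum. The signal peaked at about $0.05$ and disappeared in the steady state. They mentioned reservoir engineering as a possible remedy.

Later work clarified the role of symmetry. De Groot, Turzillo and Schuch [6] proved that on-site noise preserves string order only if it is *strongly* symmetric, meaning that the Hamiltonian and each jump operator commute with the symmetry. For general local Lindbladians they left this as a conjecture. Gopalakrishnan [7] showed that string order in the steady state of a classical jump process requires a conserved charge. Symmetric noise has also been studied [8,9]. On the constructive side, there are dissipative protocols for the Affleck-Kennedy-Lieb-Tasaki (AKLT) state [10,11], and every injective matrix product state (MPS) can be prepared in logarithmic time [12]. Such protocols are stable for observables of fixed size [13]. These results do not determine how long a string can be maintained when photon loss competes with a quantum control designed to undo it.

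Here we show that the optimal length is of order $\kappa/\gamma$. The upper bound covers transients and steady states under every bounded few-body control. It implies that the signal of Ref. [5] is a finite-distance effect. The matching construction replaces that transient by a permanent string order close to one.

Section II defines the model. Section III derives the upper bound, and Sec. IV constructs a steady state that attains it. Section V treats general symmetries and the conjecture of Ref. [6]. Section VI concludes.

## II. The system

We consider a ring of $L$ resonators, each truncated at $M$ photons, with master equation

$$
\partial_t\rho=\mathcal L_t\rho=\mathcal K_t\rho+\gamma\sum_k\mathcal D[a_k]\rho,\qquad 
\mathcal D[c]\rho=c\rho c^\dagger-\tfrac12\{c^\dagger c,\rho\}. \tag{1}
$$

The control $\mathcal K_t=\sum_Z\mathcal K_{Z,t}$ contains hopping, nonlinearities, drives, engineered reservoirs and Markovian feedback. Each term has Lindblad form, acts on a set $Z$ of at most $R$ sites, and is piecewise continuous in time. Finite-dimensional auxiliary systems may be included as extra sites. The strength of the control is a number $\kappa$ such that

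$$
\sum_{Z\ni k}\|\mathcal K_{Z,t}\|_\diamond\le\kappa\quad\text{for all resonators }k\text{ and times }t, \tag{2}
$$

where $\|\cdot\|_\diamond$ is the diamond norm. The driven extended Bose-Hubbard model of Ref. [5], at any fixed cutoff, is a special case with $R=2$.

Let $n_k=a_k^\dagger a_k$ and $\delta n_k=n_k-\langle n_k\rangle$. For a set $I$ of $r$ sites, write $N_I=\sum_{k\in I}n_k$. With $I=\{i+1,\dots,j-1\}$, the string and density-wave correlators are

$$
\mathcal O_{\rm S}(i,j)=\big|\langle\delta n_i\,(-1)^{N_I}\,\delta n_j\rangle\big|,\qquad
\mathcal O_{\rm DW}(i,j)=|\langle\delta n_i\,\delta n_j\rangle|. \tag{3}
$$

The usual string $e^{i\pi\sum_I\delta n_k}$ differs from $(-1)^{N_I}$ only by a phase. A state of the infinite chain has *hidden order* if $\mathcal O_{\rm DW}$ tends to zero at large distance and $\mathcal O_{\rm S}$ does not [4,5].

## III. Parity symmetry and photon loss

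In this section we bound the string for every control of the form (2). Each lost photon flips the parity $(-1)^{N_I}$, and the control needs a time of order $1/\kappa$ to react. We make this precise by moving the most recent losses to the end of the evolution.

**Theorem 1.** *Let $I$ be any set of $r$ resonators, and let $S=E\,(-1)^{N_I}$, where $E$ acts outside $I$ and $\|E\|\le1$. For every initial state and every $0\le\tau\le\min\{t,1/(6MR\gamma)\}$,*

$$
|\langle S\rangle_t|\le e^{12M\kappa\gamma\tau^2r}\,\big\langle e^{-2\gamma\tau N_I}\big\rangle_t . \tag{4}
$$

*Hence, if $\nu>0$ and $p$ is the probability that $N_I<\nu r$ at time $t$,*

$$
|\langle S\rangle_t|\le2\max\{e^{-r/\xi},\sqrt p\},\qquad
\frac1\xi=\gamma\nu\min\Big\{t,\frac{\nu}{12M\kappa},\frac1{6MR\gamma}\Big\}. \tag{5}
$$

For a steady state, $t$ may be taken infinite. Some dependence on $p$ is unavoidable, since the vacuum has perfect parity and loses nothing.

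We start with an estimate on conjugations. Let $\mathcal T=\bigotimes_{k\in I}\mathcal T_k$. Suppose each $\mathcal T_k$ is a scalar times a product of exponentials of on-site superoperators, whose diamond norms sum to at most $\delta/2$. If $R\delta\le1$, then

$$
\|\mathcal T\mathcal K_t\mathcal T^{-1}-\mathcal K_t\|_\diamond\le2\kappa r\delta. \tag{6}
$$

Indeed, in $\mathcal T\mathcal K_{Z,t}\mathcal T^{-1}$ all factors cancel except those on the $m_Z=|Z\cap I|$ shared sites. Expanding the exponentials shows that this term changes by at most

$$
(e^{m_Z\delta}-1)\|\mathcal K_{Z,t}\|_\diamond\le2m_Z\delta\|\mathcal K_{Z,t}\|_\diamond .
$$

Equation (2) gives $\sum_Zm_Z\|\mathcal K_{Z,t}\|_\diamond\le\kappa r$, which proves (6).

*Step 1: interaction picture of the loss.* Define

$$
\mathcal N=\gamma\sum_{k\in I}\mathcal D[a_k],\qquad F=e^{-\gamma\tau N_I},\qquad \mathcal F\rho=F\rho F .
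$$

For $0\le s\le\tau$, let $\mathcal T_s=\mathcal Fe^{-s\mathcal N}$ and $\tilde\rho(s)=\mathcal T_s\rho(t-\tau+s)$. Then

$$
\partial_s\tilde\rho=\mathcal T_s(\mathcal L-\mathcal N)\mathcal T_s^{-1}\tilde\rho .
$$

Up to a scalar, the factor of $\mathcal F$ on site $k$ is the exponential of $-\gamma\tau\{n_k-M/2,\,\cdot\,\}$. This exponent has norm at most $M\gamma\tau$, and $\|\mathcal D[a_k]\|_\diamond\le2M$. Thus (6) applies with

$$
\delta(s)=2M\gamma\tau+4M\gamma s\le1/R .
$$

Loss outside $I$ commutes with $\mathcal T_s$. The generator of $\tilde\rho$ therefore differs from $\mathcal L-\mathcal N$ by at most $2\kappa r\delta(s)$.

Now $\mathcal L-\mathcal N$ has Lindblad form, so its propagator contracts the trace norm. Only the difference can cause growth, and the Duhamel formula with Grönwall's inequality gives

$$
\|\tilde\rho(\tau)\|_1\le e^{2\kappa r\int_0^\tau\delta(s)ds}\,\|\tilde\rho(0)\|_1
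=e^{8M\kappa\gamma\tau^2r}\,\langle F^2\rangle_{t-\tau}. \tag{7}
$$

*Step 2: action of the loss on the string.* Under $e^{\tau\mathcal N}$ each photon in $I$ survives independently with probability $\eta=e^{-\gamma\tau}$. The adjoint map therefore sends $(-1)^{N_I}$ to $(1-2\eta)^{N_I}$. Since $\rho(t)=e^{\tau\mathcal N}\mathcal F^{-1}\tilde\rho(\tau)$,

$$
\langle S\rangle_t=\mathrm{Tr}\Big[E\Big(\frac{1-2\eta}{\eta^2}\Big)^{N_I}\tilde\rho(\tau)\Big].
$$

We have $\eta>1/2$ and $2\eta-1\le\eta^2$. It follows that $|\langle S\rangle_t|\le\|\tilde\rho(\tau)\|_1$.

*Step 3: return to time $t$.* Loss can only increase $\langle F^2\rangle=\mathrm{Tr}\,\mathcal F\rho$. The control annihilates the trace, so (6) with $\delta=2M\gamma\tau$ gives

$$
\frac{d\langle F^2\rangle}{dt}\ge\mathrm{Tr}\big[(\mathcal F\mathcal K\mathcal F^{-1}-\mathcal K)\mathcal F\rho\big]\ge-4M\kappa\gamma\tau r\,\langle F^2\rangle .
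$$

Hence $\langle F^2\rangle_{t-\tau}\le e^{4M\kappa\gamma\tau^2r}\langle F^2\rangle_t$. Together with (7) and Step 2, this proves (4).

*Step 4: choice of $\tau$.* Put $\alpha=\gamma\tau\nu r$. Every $\alpha\in[0,r/\xi]$ corresponds to an admissible $\tau$ and satisfies $12M\kappa\gamma\tau^2r\le\alpha$. Also $\langle F^2\rangle_t\le e^{-2\alpha}+p$. Thus

$$
|\langle S\rangle_t|\le e^{-\alpha}+pe^{\alpha}.
$$

The choice $\alpha=\min\{r/\xi,\tfrac12\ln(1/p)\}$ gives (5). ∎

To apply the theorem to hidden order, let $\bar n=\langle N_I\rangle/r$, and let $\overline{\mathcal O}_{\rm DW}$ be the average of $\mathcal O_{\rm DW}(k,l)$ over $k,l\in I$. For $\nu=\bar n/2$, Chebyshev's inequality gives $p\le4\overline{\mathcal O}_{\rm DW}/\bar n^2$. Therefore

$$
\mathcal O_{\rm S}(i,j)\le2M^2\max\Big\{e^{-r/\xi},\ \frac{2}{\bar n}\,\overline{\mathcal O}_{\rm DW}^{\,1/2}\Big\}. \tag{8}
$$

Well beyond the length $\xi$, a string signal must come with density correlations, so it is no longer hidden. At unit filling and $M=2$ we obtain $\xi=96\kappa/\gamma$, provided $t\ge1/(48\kappa)$ and $R\gamma\le4\kappa$.

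These bounds are uniform in $L$ and pass to the infinite chain. Consider a spatially periodic state there, at any time $t>0$ or in a steady state, with $\gamma>0$. If its filling is zero, it is the vacuum and $\mathcal O_{\rm S}=0$. Otherwise, (8) shows that $\mathcal O_{\rm DW}\to0$ forces $\mathcal O_{\rm S}\to0$. *No control of the form (2) produces hidden order of infinite range.* This is compatible with the 50-site data of Ref. [5], but the signal found there cannot survive the limit that defines hidden order.

## IV. The emergence of hidden order in the steady state

We now show that the length $\kappa/\gamma$ can be reached from the vacuum and maintained indefinitely. Take $M=2$ and an even $L\ge6$, and let $b^\dagger=|1\rangle\langle0|+|2\rangle\langle1|$. The target state is

$$
|\Psi\rangle=\prod_{k\ \rm even}\frac{(b_k^\dagger)^2+b_{k-1}^\dagger b_{k+1}^\dagger}{\sqrt2}\,|{\rm vac}\rangle . \tag{9}
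$$

Each even site either keeps a photon pair or splits it between its neighbors. The state has unit filling and lies in the Haldane phase (Appendix A). At large distance its string correlator equals $1$, $1/2$ or $1/4$ when two, one or none of the endpoints are even.

For even $k$ let $h_k=\min\{n_k,1\}$. For odd $k$ define the fault variable

$$
f_k=n_k+h_{k-1}+h_{k+1}-2\pmod 3 .
$$

Let $W$ be the permutation of Fock states that replaces $n_k$ by $f_k$ on every odd site. It is a product of commuting nearest-neighbor gates. Moreover $W|\Psi\rangle=\bigotimes_k|\phi_k\rangle$, where $|\phi_k\rangle=(|0\rangle+|2\rangle)/\sqrt2$ for even $k$ and $|\phi_k\rangle=|0\rangle$ for odd $k$.

As in the dissipative preparation of graph states [14], we reset each site in this frame:

$$
c_{k,n}=W^\dagger\big(|\phi_k\rangle\langle n|\big)_kW,\qquad
\mathcal K=\Gamma\sum_k\sum_{n=0}^2\mathcal D[c_{k,n}]=\Gamma\sum_k(\Phi_k-1). \tag{10}
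$$

The reset channel $\Phi_k$ acts on sites $k-1,k,k+1$. We may therefore take $R=3$ and $\kappa=6\Gamma$.

**Theorem 2.** *Start from the vacuum, evolve with (1) and (10), and set $\epsilon=4\gamma/\Gamma+e^{-\Gamma t}$.*

*(a) The state converges to a unique steady state, for which (b)–(d) hold with $\epsilon=4\gamma/\Gamma$.*

*(b) Every operator $O$ on $\ell$ consecutive sites obeys*

$$
|\langle O\rangle_t-\langle\Psi|O|\Psi\rangle|\le3(\ell+2)\,\epsilon\,\|O\| .
$$

*(c) $\mathcal O_{\rm DW}(i,j)=0$ whenever $i$ and $j$ are at least three sites apart.*

*(d) If $\epsilon\le1/25$, then for even $i,j$ with $0<j-i\le L/2$,*

$$
\mathcal O_{\rm S}(i,j)\ge(1-3\epsilon)^{2+(j-i)/2}. \tag{11}
$$

*Uniqueness.* If there were two steady states, the positive and negative parts of their difference would be stationary and have orthogonal supports. The support of a stationary state is invariant under every jump operator. For a suitable choice of the $n_k$, the product $\prod_kc_{k,n_k}$ maps any given nonzero vector to a nonzero multiple of $|\Psi\rangle$. Both supports would thus contain $|\Psi\rangle$, a contradiction. In finite dimensions a unique steady state attracts every initial state [15]. Part (a) then follows by letting $t\to\infty$ in the estimates below.

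*General observables.* Work in the frame of $W$ and take $\|O\|=1$. There $O$ acts on a set $X$ of at most $\ell+2$ sites. Each loss term acts on three sites and has norm at most $4$.

The operator $O(s)=e^{s\mathcal K^\dagger}O$ is an average over independent resets, in which each site escapes reset with probability $e^{-\Gamma s}$. After the resets, the operator acts only on the sites of $X$ that escaped. Each such site meets at most three loss terms. Hence

$$
\|O(s)-\langle\Psi|O|\Psi\rangle\|\le2|X|e^{-\Gamma s},\qquad
\Big\|\gamma\sum_k\mathcal D[a_k]^\dagger O(s)\Big\|\le12\gamma|X|e^{-\Gamma s}.
$$

The Duhamel formula bounds the error in (b) by $|X|(2e^{-\Gamma t}+12\gamma/\Gamma)\le3(\ell+2)\epsilon$.

*Photon statistics.* Both $\mathcal K^\dagger$ and $\mathcal D[a_k]^\dagger$ map operators diagonal in the Fock basis to diagonal operators. The photon numbers therefore follow an exact classical Markov chain, although the state itself has coherences. Its moves are:

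- At rate $\Gamma$, an even site is set to $0$ or $2$ with equal probability, with all $f_k$ unchanged.
- At rate $\Gamma$, an odd site is set to $f_k=0$.
- Each photon is lost at rate $\gamma$. This changes $f_k$ only if the loss occurs on site $k$ or takes a neighbor from $1$ to $0$.

Realize the chain with independent marked Poisson clocks, and let $\omega_k$ denote all the randomness attached to site $k$. For even $k$, $n_k(t)$ depends only on $\omega_k$. For odd $k$, it depends only on $\omega_{k-1},\omega_k,\omega_{k+1}$. Photon numbers at least three sites apart are thus independent, which proves (c).

Put $x=\gamma/\Gamma$. On an even site, the occupation probabilities and the mean obey

$$
\dot p_2=\tfrac\Gamma2-(\Gamma+2\gamma)p_2,\qquad
\dot p_1=2\gamma p_2-(\Gamma+\gamma)p_1,\qquad
\partial_t\langle n\rangle=\Gamma-(\Gamma+\gamma)\langle n\rangle .
$$

On an odd site, the probability $q$ that $f_k\ne0$ obeys $\dot q\le-\Gamma q+2\gamma+2\gamma p_1$. Starting from the vacuum, we find $p_2\le1/2$ and

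$$
p_1\le x,\qquad 0\le\Delta\le x+e^{-\Gamma t},\qquad q\le e^{-\Gamma t}+2x+2x^2, \tag{12}
$$

where $\Delta=1-\langle n\rangle$ on an even site.

*The string.* For even $k$ let $z_k=2h_k-1=\pm1$. Define

$$
y_k=z_kz_{k+2}(-1)^{n_{k+1}+n_{k+2}}\qquad(k=i,i+2,\dots,j-2),
$$

$$
y_{i-2}=\frac{z_i\,\delta n_i}{1+\Delta},\qquad y_j=\frac{z_j(-1)^{n_j}\delta n_j}{1+\Delta}.
$$

These $2+(j-i)/2$ variables lie in $[-1,1]$, and their product telescopes:

$$
\delta n_i(-1)^{N_I}\delta n_j=(1+\Delta)^2\prod_ky_k . \tag{13}
$$

An interior factor equals $1$ if $f_{k+1}=0$ and $n_{k+2}\ne1$. Its mean deficit $\mathbb E(1-y_k)/2$ is therefore at most $q+p_1$. An end factor equals $1$ when its site holds two photons and $(1-\Delta)/(1+\Delta)$ when its site is empty. Its mean deficit is at most $\Delta+p_1$. By (12), both deficits are at most $\epsilon$.

An interior $y_k$ depends only on $\omega_k,\omega_{k+1},\omega_{k+2}$, and the end factors depend only on $\omega_i$ and $\omega_j$, respectively. Deleting any one factor thus splits the sequence into two independent parts. Appendix B shows that the mean of such a product is at least $1-3\epsilon$ raised to the number of factors. With (13), this proves (d). ∎

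For $\gamma/\Gamma\le1/100$, the steady state satisfies

$$
\mathcal O_{\rm S}(i,j)\ge0.77\,e^{-7\gamma(j-i)/\Gamma}\qquad(i,j\ \text{even}). \tag{14}
$$

The even sites are independent, so Hoeffding's inequality makes $p$ in (5) exponentially small in $r$ for $\nu=1/4$. The string is thus bounded above and below by exponentials, both with lengths proportional to $\kappa/\gamma$. Theorem 1 has the optimal scaling.

This range is reached from the vacuum in a time of order $\Gamma^{-1}\ln(\Gamma/\gamma)$, independent of $L$. For $\gamma/\Gamma=10^{-3}$, Eq. (11) guarantees a steady value above $0.7$ at distance 50. Part (b) shows that odd endpoints and the transverse strings of the Haldane phase also keep their order over lengths proportional to $\Gamma/\gamma$.

## V. Comparison with other symmetries and other noise

The mechanism of Sec. III is not specific to parity or to photon loss. Consider an infinite chain of finite-dimensional sites with a time-independent, translation-invariant, finite-range Lindbladian $\mathcal L$. Let $u$ be an on-site unitary and $U=\bigotimes_ku_k$.

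A *$u$-string* is an operator $S=E\prod_{k\in I}u_k$, where $I$ is an interval and $E$ is a product of fixed end operators outside $I$. A state is *clustering* if its connected correlations of local operators vanish at large distance.

**Theorem 3.** *Suppose the state at some time $t>0$ is spatially periodic and clustering, and the expectation of some $u$-string does not tend to zero with its length. Then*

*(i) $\langle[c,U]^\dagger[c,U]\rangle_t=0$ for every jump operator $c$ of $\mathcal L$;*

*(ii) $\langle U^\dagger OU\rangle_t=\langle O\rangle_t$ for every local operator $O$.*

To prove (i), choose $m$ translates $c_l$ of $c$ by multiples of the period, with disjoint supports inside $I$. Their number $m$ grows with $|I|$. Let $U_l$ be the restriction of $U$ to the support of $c_l$, and define

$$
Q_l=[c_l,U_l]^\dagger[c_l,U_l],\qquad\mathcal N=\sum_l\mathcal D[c_l],\qquad F=e^{-\tau\sum_lQ_l/2}.
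$$

We repeat Sec. III, treating each support as one site. Below, $\tau$ is small, and $C$ denotes constants independent of $m$, $\tau$ and the volume. The estimates are derived in finite volume and pass to the infinite-volume dynamics [16].

In Step 1 use the one-sided weight $\mathcal F\rho=F\rho$. The Cauchy-Schwarz inequality gives $\|F\rho\|_1\le\langle F^2\rangle^{1/2}$, so

$$
\|\tilde\rho(\tau)\|_1\le e^{C\tau^2m}\langle F^2\rangle_{t-\tau}^{1/2}.
$$

In Step 2 the factor $U_l$ evolves into $Y_l=e^{\tau\mathcal D[c_l]^\dagger}(U_l)$. Direct expansion gives

$$
U_l^\dagger\,\mathcal D[c_l]^\dagger(U_l)+{\rm H.c.}=-Q_l .
$$

Thus $Y_l^\dagger Y_l=1-\tau Q_l+O(\tau^2)$ and $\|Y_le^{\tau Q_l/2}\|\le e^{C\tau^2}$. It follows that $|\langle S\rangle_t|\le\|E\|e^{C\tau^2m}\|\tilde\rho(\tau)\|_1$.

In Step 3 apply (6) to the whole of $\mathcal L$ and the map $\rho\mapsto F\rho F$. This gives $\langle F^2\rangle_{t-\tau}\le e^{C\tau^2m}\langle F^2\rangle_t$. Altogether,

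$$
|\langle S\rangle_t|\le\|E\|\,e^{C\tau^2m}\,\big\langle e^{-\tau\sum_lQ_l}\big\rangle_t^{1/2}. \tag{15}
$$

Suppose $\langle Q_l\rangle_t>0$. By clustering and Chebyshev's inequality, $\sum_lQ_l\ge m\langle Q_l\rangle_t/2$ with probability tending to one. With $\tau=m^{-1/2}$, the right side of (15) tends to zero. This contradicts the hypothesis and proves (i).

Part (ii) is known for MPS [17]. For a general proof, let $\bar O$ be the average of $m$ translates of $O$ inside $I$, again by multiples of the period. Then $\bar OS=S\,U^\dagger\bar OU$. By clustering, the fluctuations of $\bar O$ and $U^\dagger\bar OU$ vanish as $m\to\infty$. The Cauchy-Schwarz inequality gives $(\langle O\rangle_t-\langle U^\dagger OU\rangle_t)\langle S\rangle_t\to0$, which proves (ii). ∎

Applied to steady states, Theorem 3 is a quantum counterpart of the result of Ref. [7]. It also yields the necessity direction of the conjecture in Sec. 5.4 of Ref. [6], in the following form.

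**Corollary.** *Let a finite abelian group $G$ act on each site by unitaries $u_g$, and suppose $\mathcal L$ is not strongly symmetric. Every $G$-symmetric injective MPS can be turned, by one periodic layer of symmetric gates, into a state with the following property. For some $g\in G$, all its $u_g$-strings vanish at large length at every sufficiently small time $t>0$.*

The gates do not change the SPT phase, and an SPT state has a nonvanishing $u_g$-string for each $g$ [6,17]. Hence $\mathcal L$ fails to preserve any SPT phase, even for a short time. The witnessing state may have an enlarged unit cell. The proof is in Appendix C.

## VI. Conclusion

We have shown that the optimal range of hidden order in a lossy photonic lattice is of order $\kappa/\gamma$. No bounded few-body control exceeds this scale, even transiently. Three-site reservoirs attain it in a steady state reached from the vacuum. More generally, string order can persist only if the symmetry-breaking part of every jump operator annihilates the state.

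Our upper and lower bounds agree in scaling but not in their constants, and the upper bound assumes a finite photon cutoff. We have not designed a circuit for the reservoirs (10). Sharpening the constant and finding a simple circuit-QED realization remain open.

## Appendix

### A. The target state and the Haldane phase

Consider the MPS with bond dimension two and matrices

$$
A^0=\sqrt{1-w}\,|1\rangle\langle0|,\qquad A^1=\sqrt w\,\mathbb 1,\qquad A^2=\sqrt{1-w}\,|0\rangle\langle1| .
$$

Choosing $w=0$ on even sites and $w=1/2$ on odd sites gives (9), which is a cluster state written in photon variables. Choosing $w=1/3$ everywhere gives the AKLT state, up to a $\pi$ rotation of one sublattice about the $z$ axis.

Along the straight line between these choices, the two-site products $A^2A^0$, $A^0A^2$, $A^2A^1$ and $A^0A^1$ span all $2\times2$ matrices. The MPS therefore stays injective. It also keeps the $Z_2\times Z_2$ symmetry:

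$$
A^{2-n}=\sigma^xA^n\sigma^x,\qquad(-1)^{n-1}A^n=\sigma^zA^n\sigma^z .
$$

The two generators anticommute on the bond space, which characterizes the Haldane phase [18].

In $|\Psi\rangle$ the variables $z_k$ are independent and unbiased. We have $\delta n_k=z_k$ on even sites and $\delta n_k=-(z_{k-1}+z_{k+1})/2$ on odd sites. Telescoping the parity string as in (13) gives the values $1$, $1/2$ and $1/4$.

### B. Products of one-dependent variables

Let $y_1,\dots,y_n\in[-1,1]$ be random variables such that $(y_l)_{l<m}$ and $(y_l)_{l>m}$ are independent for every $m$. Put $\beta_m=(1-y_m)/2\in[0,1]$, and assume $\mathbb E\beta_m\le\epsilon\le1/25$. We show that

$$
P_n\equiv\mathbb E[y_1\cdots y_n]\ge\theta^n,\qquad\theta=1-3\epsilon .
$$

The induction is of the kind used for hard-core lattice gases [19].

Set $P_0=P_{-1}=1$. Expand $\prod_{l\le m}(1-2\beta_l)$, and group the terms by the length of the unbroken run of factors $\beta$ ending at $m$. Independence gives

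$$
P_m=P_{m-1}+\sum_{l=1}^m(-2)^l\,\mathbb E[\beta_m\cdots\beta_{m-l+1}]\,P_{m-l-1}.
$$

Keeping every second factor shows that the expectation lies in $[0,\epsilon^{\lceil l/2\rceil}]$.

Assume $P_{m'}\ge\theta P_{m'-1}>0$ for $0\le m'<m$. Then $0<P_{m-l-1}\le\theta^{-l}P_{m-1}$, and the terms with even $l$ are nonnegative. With $\lambda=2/\theta<2.3$,

$$
\frac{P_m}{P_{m-1}}\ge1-\sum_{l\ \rm odd}\lambda^l\epsilon^{(l+1)/2}=1-\frac{\epsilon\lambda}{1-\epsilon\lambda^2}\ge1-3\epsilon .
$$

This closes the induction.

### C. Necessity of strong symmetry

By a *charge* we mean a character of $G$. We first show that symmetric gates can give the MPS any prescribed symmetric marginal

$$
\sigma=\sum_\beta p_\beta|x_\beta\rangle\langle x_\beta|
$$

on a finite interval $X$. Here the $x_\beta$ are orthonormal and have charges $\chi_\beta$.

Append a long interval $Y$ to $X$. If the bond dimension is $D$, the marginal on $X\cup Y$ is supported on at most $D^2$ orthonormal vectors $v_\alpha$, with definite charges $\chi_\alpha$.

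The charges on $\ell$ sites lie in the coset $\chi_0^\ell\Lambda$. Here $\chi_0$ is one on-site charge, and $\Lambda$ is the finite group generated by ratios of on-site charges. For some fixed $\ell_0$, the charges on $\ell_0$ sites fill their coset. Each charge of the coset then occurs on $\ell\ge\ell_0$ sites at least $d^{\ell-\ell_0}$ times, where $d\ge2$ is the site dimension.

For long $Y$ we can therefore choose orthonormal vectors $y_{\alpha\beta}$ on $Y$ with charges $\chi_\alpha\bar\chi_\beta$. The isometry

$$
v_\alpha\mapsto\sum_\beta\sqrt{p_\beta}\;x_\beta\otimes y_{\alpha\beta}
$$

preserves charge, so it extends to a symmetric gate on $X\cup Y$. Applying this gate on consecutive blocks gives a periodic symmetric MPS with marginal $\sigma$ on $X$. By the Lieb-Robinson bound [16], this state remains clustering at every finite time, so Theorem 3 applies. There are two cases.

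*Some jump operator $c$ does not commute with some $U_g$.* Take $\sigma$ maximally mixed on an interval containing the support of $c$. Then $\langle[c,U_g]^\dagger[c,U_g]\rangle_t$ is positive at $t=0$, and by continuity at small $t$. By Theorem 3(i), all $u_g$-strings vanish at these times $t>0$.

*All jump operators are symmetric, but the Hamiltonian is not.* Decompose its local terms by charge, $H=\sum_\chi H_\chi$. For some $\chi\ne1$, the map $\partial=i[H_\chi,\cdot\,]$ is nonzero on local operators. We claim that $\partial O\ne0$ for some local $O$ of charge $\bar\chi$.

Suppose not. Let $A\neq0$ be any local operator of definite charge, and let $A'$ be a distant translate of $A^\dagger$. Let $B\ne0$ have charge $\bar\chi$ and lie far from both; the adjoint of a term of $H_\chi$ will do. Both $B$ and $AA'B$ have charge $\bar\chi$, so $\partial$ annihilates them. The product rule gives

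$$
\partial A\otimes A'=-A\otimes\partial A' .
$$

Hence $\partial A$ is a multiple of $A$. Its charge differs from that of $A$ by $\chi$, so $\partial A=0$. This holds for every such $A$, contradicting the choice of $\chi$.

With $O$ as claimed, $\partial O$ is nonzero and neutral. We can therefore choose a symmetric $\sigma$ with $\langle\partial O\rangle_0\ne0$. The operator $O$ and all other contributions to $\mathcal L^\dagger O$ are charged, so their initial expectations vanish. Thus

$$
\langle O\rangle_t=t\,\langle\partial O\rangle_0+O(t^2)\ne0
$$

for small $t>0$. By Theorem 3(ii), all $u_g$-strings with $\chi(g)\ne1$ vanish at these times. ∎

## References

[1] M. J. Hartmann, F. G. S. L. Brandão, and M. B. Plenio, Nat. Phys. **2**, 849 (2006); A. D. Greentree *et al.*, Nat. Phys. **2**, 856 (2006); D. G. Angelakis, M. F. Santos, and S. Bose, Phys. Rev. A **76**, 031805(R) (2007).

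[2] R. Ma *et al.*, Nature **566**, 51 (2019).

[3] M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).

[4] E. G. Dalla Torre, E. Berg, and E. Altman, Phys. Rev. Lett. **97**, 260401 (2006).

[5] J. Tangpanitanon, S. R. Clark, V. M. Bastidas, R. Fazio, D. Jaksch, and D. G. Angelakis, arXiv:1806.10762.

[6] C. de Groot, A. Turzillo, and N. Schuch, Quantum **6**, 856 (2022).

[7] S. Gopalakrishnan, arXiv:2610.38925, Appendix C.

[8] J. Shah *et al.*, arXiv:2410.12900.

[9] S. Chirame, F. J. Burnell, S. Gopalakrishnan, and A. Prem, Phys. Rev. Lett. **134**, 010403 (2025).

[10] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987).

[11] L. Zhou, S. Choi, and M. D. Lukin, arXiv:1706.01995; Y. Wang, K. Snizhko, A. Romito, Y. Gefen, and K. Murch, arXiv:2303.12111.

[12] D. Baruah, G. Styliaris, J. I. Cirac, and R. Trivedi, arXiv:2605.25089.

[13] T. S. Cubitt, A. Lucia, S. Michalakis, and D. Pérez-García, Commun. Math. Phys. **337**, 1275 (2015).

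[14] B. Kraus *et al.*, Phys. Rev. A **78**, 042307 (2008); F. Verstraete, M. M. Wolf, and J. I. Cirac, Nat. Phys. **5**, 633 (2009).

[15] S. G. Schirmer and X. Wang, Phys. Rev. A **81**, 062306 (2010).

[16] D. Poulin, Phys. Rev. Lett. **104**, 190401 (2010); B. Nachtergaele, A. Vershynina, and V. A. Zagrebnov, Contemp. Math. **552**, 161 (2011).

[17] D. Pérez-García, M. M. Wolf, M. Sanz, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. **100**, 167202 (2008).

[18] F. Pollmann, E. Berg, A. M. Turner, and M. Oshikawa, Phys. Rev. B **85**, 075125 (2012).

[19] A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).
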